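\documentclass[fleqn,10pt]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb}

\title{Counter-pumped ring-core fiber source of near-maximal hybrid entanglement in frequency and transverse mode, in any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We propose a photon-pair source in which two identical vortex pulses collide inside a thin ring-core fiber. Spontaneous four wave mixing then produces a comb of $d$ lines, each carrying its own orbital angular momentum. Within the scalar, low-gain description of the process, we prove that the $d$ contributions are simultaneously: i) spectrally separated, ii) in distinct transverse modes for both photons, iii) nearly factorable, and iv) nearly equal in amplitude. The guided pair therefore approaches a $d$-dimensional maximally entangled hybrid state, with an explicit bound on the error. For every even $d\ge58$, a fiber with $d+7$ spatial modes allows a fidelity above $1-49/d^2$, whereas no fiber with fewer than $d$ modes can carry the state. For a $14.5$\,cm fiber pumped at $690$\,nm, the model gives $d=32$ with a fidelity above $0.99$. The results are analytical; no experiment or simulation is reported.
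\end{abstract}

\section*{Introduction}

A multimode fiber can generate photon pairs directly in its guided modes, through spontaneous four wave mixing (SFWM)~\cite{tutorial}. Each combination of modes is phasematched at its own frequencies, so that the color of a photon becomes tied to its spatial structure. If every such process has a factorable joint spectrum, and different processes do not overlap in frequency, the processes are the Schmidt mode pairs of the state, and a spectral filter can select any one of them.

This approach to hybrid entanglement is due to Cruz-Delgado \emph{et al.}~\cite{cruz16}, who demonstrated three separated, nearly factorable processes in a birefringent fiber. Their work also shows what makes scaling difficult. In the experiment the signal photon always occupied the fundamental mode, and one process was about ten times brighter than the others. In their simulated extension, ten processes share three spatial modes, the weights are unequal, two processes overlap spectrally, and one misses the group velocity matching condition. Later fiber experiments have sorted the photons by mode~\cite{sulimany}, estimated spatio-spectral states~\cite{kim24}, brought two processes into spectral overlap~\cite{gawlik}, and generated pairs in orbital angular momentum (OAM) modes of a ring core~\cite{shahar}. To our knowledge, no fiber design has been shown to give separation, distinct spatial modes, factorability and equal weights together, for arbitrarily many processes.

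Related difficulties arise in parametric downconversion. Bernecker \emph{et al.}~\cite{bernecker} have recently shown how to obtain maximal OAM entanglement in arbitrary dimension by pump shaping and modal postselection. The pump needs more components as $d$ grows, and the target makes up a decreasing fraction of the emitted state. Nearly uniform OAM populations can be reached without postselection~\cite{karan}, but with the radial structure left unresolved. For frequency bins, a recent source reports a purity of about $81\%$ within each bin~\cite{koviri}.

Our design draws on two earlier ideas. The first is counter-propagating SFWM, introduced by Monroy-Ruz \emph{et al.}~\cite{monroy}. They showed that this process is automatically factorable in a long enough fiber, and that higher-order modes shift the emission away from the pumps. The underlying use of pump walk-off goes back to Ref.~\cite{fang}. The second is the observation of Ca\~nas \emph{et al.}~\cite{canas} that downconverted pairs coupled into ring-core fibers have a flat OAM spectrum, of a width set by the pump charge, if the radial profile is taken to be independent of the OAM. Counter-propagating pairs with OAM have also been proposed using helical gratings~\cite{wagner}, and classical combs with one OAM value per line have been produced in microrings~\cite{microcombs}.

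In this paper we show that colliding vortex pumps in a ring core lock the frequency of each photon to its OAM, on a nearly uniform grid. We prove that the radial profiles agree for \emph{all} guided modes, up to cutoff, with an error that decreases as the number of modes grows. We then bound the fidelity of the whole guided state, in frequency and space together. The dimension is set by the charge of a single pump mode, and the attainable bound improves as the dimension increases.

\section*{Theory of counter-propagating SFWM in a ring core}

Consider a step-index fiber occupying $|z|\le L/2$. Its cladding wavenumber is $k(\omega)=n\omega/c$ and its numerical aperture $NA$ is independent of frequency. Given a pump frequency $\omega_0$ and an integer $M\ge32$, we place the core at
\begin{equation}\label{core}
Re^{-\pi/(4M)}<r<Re^{\pi/(4M)},\qquad R=\frac{M}{\kappa},\qquad \kappa=\frac{\omega_0\,NA}{\sqrt2\,c}.
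\end{equation}
Increasing $M$ enlarges the ring at essentially fixed thickness. The modes are $u_\ell(r)e^{i\ell\varphi}$, with normalized profiles $u_\ell$ and propagation constants $\beta_\ell(\omega)$. Angular momenta refer to the fixed $+z$ axis for both directions of travel.

One pump enters at each end. Both have order $P$, with $3\le P<M$, and the same spin along $z$, which the generated photons inherit. Their envelopes are $\exp[-(t\mp\beta'z)^2/2\tau^2]$, where $\beta=\beta_P(\omega_0)$ and $\beta'=\beta_P'(\omega_0)$.

We work at the level of approximation of Ref.~\cite{cruz16}: the modes are scalar, the nonlinearity is treated to first order, and dispersion is expanded to first order about the center of each line. The set of guided modes, their profiles and the nonlinear coefficient are evaluated at $\omega_0$. We consider pairs with one guided photon travelling forward (signal) and one backward (idler).

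The azimuthal integral of the interaction forces the signal and idler orders to be $P+j$ and $P-j$. We show below that the guided orders are exactly $|\ell|\le M$, each with one radial mode, so that $|j|\le N\equiv M-P$. The process $j=0$ is the only one with a photon in the pump mode. It is centered at the pump frequency and is discarded with the transmitted pumps. There remain $d=2N$ processes, and the normalized state is
\begin{align}
|\Psi\rangle&\propto\sum_{0<|j|\le N}O_j\int\! d\omega_s\!\int\! d\omega_i\,f_j(\omega_s,\omega_i)\,|\omega_s;P+j\rangle_s|\omega_i;P-j\rangle_i,\label{state}\\
O_j&=\int u_P^2\,u_{P+j}\,u_{P-j}\,r\,dr,\\
f_j&=\int\! dt\int_{-L/2}^{L/2}\!dz\;e^{-(t^2+\beta'^2z^2)/\tau^2}\,e^{i(\omega_s+\omega_i-2\omega_0)t}\,e^{-i[\beta_{P+j}(\omega_s)-\beta_{P-j}(\omega_i)]z}.\label{jsa}
\end{align}
The pump wavenumbers have cancelled. Process $j$ is thus phasematched at $\omega_{s,i}=\omega_0\pm\Omega_j$, where
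\begin{equation}\label{pm}
\beta_{P+j}(\omega_0+\Omega_j)=\beta_{P-j}(\omega_0-\Omega_j).
\end{equation}

Let us define a spacing $\delta$ and a dimensionless length $Z$ by
\begin{equation}
\delta=\frac{P}{\beta\beta'R^2},\qquad Z=\frac{\beta'L}{2\tau},
\end{equation}
and call the interval $|\omega-\omega_0-j\delta|<\delta/2$ channel $j$. Let $\eta$ be an upper bound on both $|\beta_\ell'/\beta'-1|$ and $|\beta_\ell\beta_\ell'/(\beta\beta')-1|$, for all guided modes in channels $-N$ to $N$.

Our goal is the state
\begin{equation}\label{target}
|\Phi\rangle=\frac1{\sqrt d}\sum_{0<|j|\le N}|G_j;P+j\rangle_s\,|G_{-j};P-j\rangle_i,
\end{equation}
where $G_j$ is the wavepacket $\exp[-\tau^2(\omega-\omega_0-\Omega_j)^2/2]$, restricted to channel $j$ and normalized. Eq.~\ref{target} is a Schmidt decomposition with equal coefficients. Each of its terms can be identified from either the frequency or the transverse mode of either photon.

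\medskip\noindent\textbf{Main result.} \emph{Suppose that $\eta\le0.05$ and that}
\begin{equation}\label{xi}
\xi\equiv\frac{1.1/P+N\eta}{1-\eta}<\frac12 .
\end{equation}
\emph{Then every process is phasematched, with $|\Omega_j-j\delta|\le\xi\delta$, and the fidelity $F=|\langle\Phi|\Psi\rangle|^2$ obeys}
\begin{equation}\label{main}
\sqrt{1-F}\le\left[\Big(\frac{3.5}{M}+0.51\eta\Big)^2+0.53\eta^2+e^{-1.9Z^2}\right]^{1/2}+\sqrt2\,e^{-(1/2-\xi)^2\tau^2\delta^2/2}.
\end{equation}
\emph{The same bound holds if both states are restricted to any nonempty subset of the processes and renormalized.}
\medskip

The four contributions describe, in order, unequal weights, group velocity mismatch, incomplete collision of the pumps, and leakage between channels.

\section*{Derivation of the fidelity bound}

The main task is to control the modes near cutoff, where the gap to the radiation continuum closes and a direct perturbative estimate fails. We do this by writing the wave equation with a weight for which the gap stays open.

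\paragraph{Guided modes.}
We use the logarithmic coordinate $y=M\ln(r/R)$, familiar from bent waveguides~\cite{heiblum}. Put $\epsilon=2/M\le1/16$, $E=e^{\epsilon y}$ and $a=\pi/4$. The core is $C=\{|y|<a\}$, on which $E^{\pm1}\le1.051$, and $r\,dr\propto E\,dy$. Primes on functions of $y$ denote $y$ derivatives, and unmarked integrals run over all $y$.

For a guided mode at $\omega_0$, write $\beta_\ell^2=k^2+\kappa^2w$ with $w>0$, and set $b=\ell^2/M^2$, $\mu=b+w$ and $\alpha=w/\mu\in(0,1]$. The scalar wave equation for its profile $\psi$ becomes, exactly,
\begin{equation}\label{wave}
A\psi\equiv-\psi''-2E\,1_C\,\psi=-\mu W\psi,\qquad W=1+\alpha(E-1),
\end{equation}
where $1_C$ is the indicator function of the core. The associated form is $\mathcal A(g,h)=\int g'h'-2\int_CEgh$.

A function with zero mean on $C$ satisfies the Poincar\'e inequality $\int_Cg'^2\ge4\int_Cg^2$, and hence $\mathcal A(g,g)\ge0$. Every two-dimensional space contains a nonzero function of this kind. Therefore
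\begin{equation}\label{index}
\mathcal A\text{ is not negative definite on any two-dimensional space.}
\end{equation}
Two guided modes of the same order would span a space on which $\mathcal A(g,g)+b\int g^2$ is negative definite, contradicting Eq.~\ref{index}. Each order thus has at most one mode. It is the ground state, and we take it positive.

We compare it with the mode of a flat slab,
\begin{equation}
\phi(y)=\cos y\quad(|y|\le a),\qquad \phi(y)=2^{-1/2}e^{a-|y|}\quad(|y|\ge a),
\end{equation}
which obeys $-\phi''-2\cdot1_C\,\phi=-\phi$ and has
\begin{equation}\label{moments}
\int\phi^2=1+\frac\pi4,\qquad\int\phi^4=\frac58+\frac{3\pi}{16},\qquad\int\phi^6=\frac12+\frac{5\pi}{32}.
\end{equation}
For $b\le1$ we have
\[
\mathcal A(\phi,\phi)+b\int\phi^2=(b-1)\int\phi^2-2\int_C(\cosh\epsilon y-1)\phi^2<0,
\]
so every order $|\ell|\le M$ is guided, by the variational principle.

For any guided mode, $\phi$ nearly solves Eq.~\ref{wave}:
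\begin{equation}\label{res}
A\phi=-W\phi+\rho,\qquad\rho=(\alpha-2\cdot1_C)(E-1)\phi .
\end{equation}
Since $W\ge E^\alpha$, the even part of $(E-1)^2/W$ is at most $4\sinh^2(\epsilon y/2)\cosh\epsilon y\le\epsilon^2y^2\cosh(y/8)$. The integrals of $y^2\cosh(y/8)\phi^2$ inside and outside the core satisfy
\begin{align*}
J_{\rm in}&\le\cosh(a/8)\,(a^3/3+a^2/2-1/4)<0.221,\\
J_{\rm out}&=\tfrac12\big[e^{a/8}\,T(15/8)+e^{-a/8}\,T(17/8)\big]<0.979,
\end{align*}
where $T(x)=a^2/x+2a/x^2+2/x^3$. By convexity in $\alpha$,
\begin{equation}
\int\rho^2/W\le\epsilon^2\big[(2-\alpha)^2J_{\rm in}+\alpha^2J_{\rm out}\big]\le X\equiv1.2\,\epsilon^2 .
\end{equation}

Now scale $\psi$ by a positive factor so that $\chi=\phi-\psi$ satisfies $\int W\psi\chi=0$. Then $\mathcal A(\psi,\chi)=0$ and $\mathcal A(\psi,\psi)<0$, so Eq.~\ref{index} requires $\mathcal A(\chi,\chi)\ge0$. With Eq.~\ref{res},
\begin{equation}\label{key}
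0\le\mathcal A(\chi,\chi)=\mathcal A(\phi,\chi)=\int\rho\chi-\int W\chi^2 .
\end{equation}
The Cauchy--Schwarz inequality then gives
\begin{equation}\label{chi}
\int W\chi^2\le\int\rho\chi\le X .
\end{equation}
This is a residual estimate of the Davis--Kahan type~\cite{davis}, and it holds however small $w$ is.

Evaluating $\mathcal A(\psi,\phi)$ from both Eq.~\ref{wave} and Eq.~\ref{res} yields
\[
(\mu-1)\int W\psi^2=-\int\rho\phi+\int\rho\chi .
\]
Here $-\int\rho\phi=\int(2\cdot1_C-\alpha)(\cosh\epsilon y-1)\phi^2$ lies between $-\epsilon^2J_{\rm out}/2$ and $\epsilon^2J_{\rm in}$. Also $\int W\psi^2\ge\int\phi^2-X>1.78$. With $e_\ell=M^2(\mu-1)$ we obtain
\begin{equation}\label{beta}
\beta_\ell^2(\omega_0)=k^2(\omega_0)+\frac{M^2-\ell^2+e_\ell}{R^2},\qquad-1.2\le e_\ell\le3.2 .
\end{equation}
Guidance requires $\ell^2<M^2+3.2$, so the guided orders are exactly $|\ell|\le M$.

\paragraph{Radial profiles.}
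We next convert Eq.~\ref{chi} to the physical inner product $\langle g,h\rangle=\int Egh$, with norm $\|\cdot\|$. For $y>a$, $\psi$ decreases to zero and $\psi''\ge\mu\psi$. Hence $\psi'^2-\mu\psi^2$ decreases to zero, which gives $\psi'\le-\sqrt\mu\,\psi\le-0.999\,\psi$. It follows that $\int_y^\infty\psi^2\le\psi(y)^2/1.998$ for $y\ge a$, and integration by parts gives
\[
\int_0^\infty e^y\psi^2\le\frac{e^a}{1-1/1.998}\int_0^\infty\psi^2\le4.4\int_0^\infty\psi^2 .
\]
The same inequality holds for $\phi$. Moreover $\int_0^\infty\phi^2<0.893$, and $\int_0^\infty\psi^2<1.027$ by Eq.~\ref{chi}, because $W\ge1$ for $y>0$.

Let $d\nu=\min(1,W)\chi^2dy$ and $y_+=\max(y,0)$. Then $\int d\nu\le X$, and $\chi^2\le\phi^2+\psi^2$ gives $\int e^{y_+}d\nu\le8.5$. Since $E\le e^{\epsilon y_+}\min(1,W)$, H\"older's inequality yields
\[
\|\chi\|^2\le X^{1-\epsilon}\,8.5^{\,\epsilon}\le1.6X .
\]
The last step uses that $(8.5/X)^\epsilon$ increases with $\epsilon$ up to $\epsilon=1/16$. Thus
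\begin{equation}\label{angle}
\|\chi\|/\|\phi\|\le\sigma\equiv2.1/M<0.066 .
\end{equation}
Every normalized profile $u=\psi/\|\psi\|$ therefore makes an acute angle with $v=\phi/\|\phi\|$ whose sine is at most $\sigma$. In particular $\|u-v\|\le0.067$.

We also need a pointwise bound. Eqs.~\ref{key} and \ref{chi} give $\int_C\chi^2\le1.051X$ and
\[
\int\chi'^2=\int\rho\chi-\int W\chi^2+2\int_CE\chi^2\le2(1.051)X .
\]
On an interval of length $\pi/2$,
\[
\sup_C\chi^2\le\frac2\pi\int_C\chi^2+2\Big(\int_C\chi^2\int_C\chi'^2\Big)^{1/2}<0.131^2 .
\]
Outside the core $\psi$ is convex and bounded, so its supremum is attained in the closed core. With Eq.~\ref{angle},
\begin{equation}\label{sup}
\sup u\le\frac{1.131}{1-\sigma}\sup v\le1.22\sup v .
\end{equation}

\paragraph{Weights of the processes.}
Let $I_m=\int E\phi^m$. For $m=2,4,6$ these exceed the values in Eq.~\ref{moments} by between $0$ and $X/2$. Hence $I_2\le1.7878$, $I_4\ge1.2140$ and $I_6\le0.9933$. Writing $\Lambda=\langle v,v^3\rangle=I_4/I_2^2$, we find
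\[
\sup v^2=\frac{I_2}{I_4}\Lambda\le1.473\Lambda,\qquad\|v^3-\Lambda v\|=\Big(\frac{I_2I_6}{I_4^2}-1\Big)^{1/2}\Lambda\le0.453\Lambda .
\]
Define $\bar O=\langle v,u_P^2v\rangle$, which does not depend on $j$. From $u_P^2\ge2u_Pv-v^2$,
\[
\bar O\ge2\langle u_P,v^3\rangle-\Lambda\ge\big(2\sqrt{1-\sigma^2}-0.906\sigma-1\big)\Lambda\ge0.935\Lambda .
\]
By Eq.~\ref{sup}, $\|(u_P^2-v^2)v\|\le2.22\times1.473\times0.067\,\Lambda<0.22\Lambda$. The part of $u_P^2v$ orthogonal to $v$ therefore has norm at most $0.673\Lambda\le0.72\bar O$. Eq.~\ref{sup} also gives $\sup u_P^2\le2.35\bar O$.

Up to a common factor, $O_j=\langle u_{P+j},u_P^2u_{P-j}\rangle$. Splitting $u_{P\pm j}$ into parts parallel and orthogonal to $v$, we conclude that
\begin{equation}\label{flat}
|O_j/\bar O-1|\le\sigma^2+2(0.72)\sigma+2.35\sigma^2\le3.5/M .
\end{equation}

\paragraph{Frequencies of the processes.}
For $j>0$ let $h(\Omega)=\beta_{P+j}^2(\omega_0+\Omega)-\beta_{P-j}^2(\omega_0-\Omega)$. In Eq.~\ref{beta} the terms quadratic in $j$ cancel, leaving
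\[
h(0)=-(4Pj+\tilde e)/R^2<0,\qquad|\tilde e|\le4.4 .
\]
As $\Omega$ increases, the first mode stays guided because its frequency rises. The second stays guided while $h\le0$, since its propagation constant is then at least that of the first. The slope of $h$ lies between $4\beta\beta'(1-\eta)$ and $4\beta\beta'(1+\eta)$. There is thus exactly one root in the band, with
\[
\frac{\Omega_j}{\delta}=\frac{j+\tilde e/(4P)}{1+\tilde\eta},\qquad|\tilde\eta|\le\eta .
\]
This gives $|\Omega_j-j\delta|\le\xi\delta$. Negative $j$ follow from $\Omega_{-j}=-\Omega_j$.

\paragraph{Factorability.}
Let the signal and idler of process $j$ have inverse group velocities $p\beta'$ and $q\beta'$, so that $|p-1|,|q-1|\le\eta$. In terms of the detunings $\nu_s,\nu_i$ from the line centers, the phase in Eq.~\ref{jsa} is $\nu_st_s+\nu_it_i$, with $t_s=t-p\beta'z$ and $t_i=t+q\beta'z$.

Measure times in units of $\tau$ and put $\zeta=\beta'z$. Up to a common factor, $f_j$ is the Fourier transform in $(t_s,t_i)$ of $e^{-t^2-\zeta^2}/(p+q)$, restricted to $|\zeta|\le Z$. Since $dt_s\,dt_i=(p+q)\,dt\,d\zeta$, this function has squared norm
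\begin{equation}\label{norm}
\frac{\pi\,\mathrm{erf}(\sqrt2Z)}{2(p+q)} .
\end{equation}
Its inner product with the factorable function $e^{-(t_s^2+t_i^2)/2}$, whose squared norm is $\pi$, is
\[
\int_{-Z}^Z\!d\zeta\int\! dt\;e^{-2t^2+(p-q)t\zeta-[1+(p^2+q^2)/2]\zeta^2}=\frac{\pi\,\mathrm{erf}(\sqrt QZ)}{\sqrt{2Q}},
\]
where $Q=1+(p+q)^2/4+(p-q)^2/8\ge1.9$. Note that $Q-(p+q)\le[(p-1)^2+(q-1)^2]/2\le\eta^2$. Also $\mathrm{erf}^2x\ge1-e^{-x^2}$, as is seen by comparing a square with its inscribed disk. The normalized overlap $o_j$ is therefore positive and satisfies
\begin{equation}\label{fact}
o_j^2=\frac{p+q}{Q}\,\frac{\mathrm{erf}^2(\sqrt QZ)}{\mathrm{erf}(\sqrt2Z)}\ge1-0.53\eta^2-e^{-1.9Z^2}.
\end{equation}
The fiber ends are included exactly here, so the bound accounts for all side lobes of the phasematching function.

\paragraph{The complete state.}
Let $|\Phi_0\rangle$ be Eq.~\ref{target} with the Gaussians left untruncated. Different processes are orthogonal because their transverse modes differ. By Eq.~\ref{norm}, their norms are proportional to $c_j=O_j/\sqrt{p+q}$, with $p$ and $q$ taken for process $j$. Hence
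\[
|\langle\Phi_0|\Psi\rangle|^2\ge\frac{(\sum_jc_j)^2}{d\sum_jc_j^2}\,\min_jo_j^2 .
\]
Let $c_-$ and $c_+$ be the smallest and largest $c_j$. Summing $(c_j-c_-)(c_+-c_j)\ge0$ and using the arithmetic--geometric mean inequality shows that the first factor is at least $1-[(c_+-c_-)/(c_++c_-)]^2$. By Eq.~\ref{flat},
\[
\frac{c_+-c_-}{c_++c_-}\le\tanh\Big(\mathrm{artanh}\frac{3.5}M+\frac12\,\mathrm{artanh}\,\eta\Big)\le\frac{3.5}M+0.51\eta .
\]
With Eq.~\ref{fact}, this bounds $1-|\langle\Phi_0|\Psi\rangle|^2$ by the square bracket in Eq.~\ref{main}.

Finally, put $x=(1/2-\xi)\tau\delta$. Each Gaussian has weight at most $\mathrm{erfc}\,x\le e^{-x^2}$ outside its channel, so $1-|\langle\Phi|\Phi_0\rangle|^2\le2e^{-x^2}$. The triangle inequality for the trace distance gives Eq.~\ref{main}. No step required the sums to contain every $j$, so the statement about subsets follows too. This completes the proof.

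\section*{Proposed implementation}

To apply Eq.~\ref{main} we need a value of $\eta$. The Hellmann--Feynman theorem gives
\[
\beta_\ell\beta_\ell'=\frac{\omega}{c^2}\big(nn_g+\Gamma_\ell\,NA^2\big),
\]
where $n_g$ is the cladding group index and $\Gamma_\ell\in[0,1]$ is the fraction of power in the core. Furthermore, $\beta_\ell$ lies between the cladding and core wavenumbers. At a given frequency, both $\beta_\ell'$ and $\beta_\ell\beta_\ell'$ therefore vary among the modes by at most the factor
\begin{equation}\label{eta}
\Big(1+\frac{NA^2}{nn_g}\Big)\Big(1+\frac{NA^2}{2n^2}\Big),
\end{equation}
and for $\beta_\ell\beta_\ell'$ the first factor suffices.

We take the pump wavelength of $690$\,nm and the length $L=14.5$\,cm used in Ref.~\cite{cruz16}, with a silica cladding ($n\approx1.456$, $n_g\approx1.472$). We choose $M=40$, $P=24$ and $\tau=150$\,ps. This gives $d=32$, with orders from $8$ to $40$, excluding $24$. The two pulses may be split from one laser, and their relative phase enters Eq.~\ref{state} only as a global phase.

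Table~\ref{tab} evaluates the bounds for two apertures, the first being that of the fiber in Ref.~\cite{cruz16}. In both cases the comb lies within $0.17\%$ of $\omega_0$, and $n$ and $n_g$ stay within $10^{-4}$ of their central values. The listed values of $\eta$ cover these variations together with the modal spread. The purity of a photon heralded from one process is at least $o_j^4$, because the largest Schmidt weight of that process is at least $o_j^2$.

\begin{table}[ht]
\centering
\begin{tabular}{lcc}
\hline
 & $NA=0.17$ & $NA=0.12$\\
\hline
Ring radius $R$ & $36.5\,\mu$m & $51.8\,\mu$m\\
Ring thickness & $1.44\,\mu$m & $2.03\,\mu$m\\
Channel spacing $\delta/2\pi$ & $\approx44$\,GHz & $\approx22$\,GHz\\
$\eta$ & $0.021$ & $0.011$\\
$\xi$ & $<0.391$ & $<0.225$\\
$Z$ & $>2.35$ & $>2.35$\\
$(1/2-\xi)\tau\delta$ & $>4.4$ & $>5.5$\\
Purity of each process & $>0.999$ & $>0.999$\\
Fidelity $F$ & $>0.990$ & $>0.991$\\
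\hline
\end{tabular}
\caption{\label{tab}Two designs with $d=32$. The last two rows are lower bounds within the scalar model, from Eqs.~\ref{fact} and \ref{main}.}
\end{table}

\section*{Discussion}

Let us first consider scalability. At fixed $M$ and $P$, the width of the comb and the spread in Eq.~\ref{eta} both vanish as $NA\to0$. Then $\eta$ can be taken arbitrarily small, and Eq.~\ref{xi} holds for every $P\ge3$. This is also the limit in which the scalar description becomes accurate. Choosing $\tau$ and then $L$ large enough brings the bound on $1-F$ arbitrarily close to $(3.5/M)^2$. Three consequences follow.

First, any dimension can be reached with any fidelity below one. For even $d$ we take $M$ large and $P=M-d/2$. For odd $d$ we start from $d+1$ and discard one process. In a given fiber, changing $P$ changes the dimension.

Second, the source can use almost every mode of the fiber. Taking $P=3$ and $M=d/2+3$ gives
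\begin{equation}\label{scaling}
F>1-\frac{49}{d^2}\qquad\text{for every even }d\ge58,
\end{equation}
with $2M+1=d+7$ guided spatial modes. The target contains $d$ orthogonal transverse modes per photon, so this number is within seven of the minimum for any fiber.

Third, both degrees of freedom take part in the entanglement at full dimension. Regard the frequency and the transverse mode of each photon as four subsystems. Eq.~\ref{target} is then a $d$-level Greenberger--Horne--Zeilinger state, with $d$ equal Schmidt coefficients across each of the seven bipartitions. A state of Schmidt rank $m$ across one of them has fidelity at most $m/d$ with it~\cite{terhal}. Eq.~\ref{scaling} and Table~\ref{tab} both give $F>1-1/d$, so the rank is at least $d$ across all seven. Two-photon states of this type have been prepared in time and frequency using gates applied after emission~\cite{imany}; here the structure comes from phasematching.

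In the co-propagating scheme of Ref.~\cite{cruz16}, factorability depends on small differences between group velocities, and these differences change from one process to the next. Here they are compared with $2\beta'$, and they enter the infidelity only at second order. The ring geometry equalizes the overlaps, and the nonzero pump charge separates the frequencies.

These results have limits. The fidelity refers to guided pairs leaving by opposite ends. Emission into radiation or leaky modes is not counted, so $F$ is not a collection efficiency, and it is not the same quantity as the free-space global fidelity of Ref.~\cite{bernecker}. Eq.~\ref{scaling} requires smaller apertures, larger rings and longer pulses as $d$ grows. We have also assumed a straight, circular and uniform fiber.

The following are estimates of effects that the proof does not cover.

\emph{Vector corrections.} For our ring thickness, the two slab polarizations differ in $\beta^2$ by about $1.1\Delta\kappa^2$, where $\Delta=NA^2/2n^2$. Half of this splitting couples order $\ell$ to order $\ell+2$ of opposite spin, whose $\beta^2$ differs by about $4(\ell+1)/R^2$. The mixing amplitude is thus about $0.14\,\Delta M^2/(\ell+1)$. For the worst mode in Table~\ref{tab}, this amounts to $3\%$ in power at $NA=0.17$ and $0.7\%$ at $NA=0.12$. Corrections of order one percent should therefore be expected in these designs.

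\emph{Brightness.} For pulse energy $U$ and nonlinear coefficient $\gamma$, the pair probability per process is about $(\gamma U/\beta')^2$. With $\gamma\approx3\times10^{-4}\,\mathrm{W^{-1}m^{-1}}$ and $U=100$\,nJ, the first design gives roughly $10^{-3}$ pairs per collision in total.

\emph{Noise.} The comb lies within a terahertz of the pump, so it lacks the protection from Raman scattering that large detunings provide in Ref.~\cite{cruz16}. An experiment would probably need a cooled fiber, strong pump rejection and mode-resolved detection. Brillouin light may require the innermost channels to be discarded. Pairs generated by one pump alone leave by the same end, and add accidental coincidences.

\section*{Conclusions}

We have shown that two vortex pulses colliding in a ring-core fiber generate a frequency comb in which each line carries its own OAM and forms, to a controlled accuracy, one Schmidt mode of a maximally entangled state. Within the scalar, low-gain model, Eq.~\ref{main} bounds the combined error from unequal weights, spectral correlations and channel overlap. The construction works in every dimension. For even $d\ge58$ it reaches an infidelity below $49/d^2$ with only seven more modes than the state itself requires. A full vector treatment and an experimental test remain open.

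\begin{thebibliography}{99}
\bibitem{tutorial} K. Garay-Palmett \emph{et al.} Fiber-based photon pair generation: a tutorial. arXiv:2212.13652.
\bibitem{cruz16} D. Cruz-Delgado \emph{et al.} Fiber-based photon-pair source capable of hybrid entanglement in frequency and transverse mode, controllably scalable to higher dimensions. \emph{Sci. Rep.} \textbf{6}, 27377 (2016).
\bibitem{sulimany} K. Sulimany and Y. Bromberg. All-fiber source and sorter for multimode correlated photons. arXiv:2012.14024.
\bibitem{kim24} D. B. Kim, X. Hu, A. B. U'Ren, K. Garay-Palmett and V. O. Lorenz. Spatio-spectral quantum state estimation of photon pairs from optical fiber using stimulated emission. arXiv:2410.00298.
\bibitem{gawlik} A. Gawlik \emph{et al.} Spectrally indistinguishable intermodal-vectorial four-wave-mixing in birefringent few-mode fibers for spatial-polarization-frequency hybrid-entangled photon-pairs generation. arXiv:2412.09214.
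\bibitem{shahar} D. I. Shahar, X. Liu, D. B. Kim, V. O. Lorenz and S. Ramachandran. Photon pair generation in OAM modes at 780 and 1550 nm via spontaneous intermodal four wave mixing. \emph{CLEO: Fundamental Science}, FF1L.5 (2023).
\bibitem{bernecker} R. Bernecker, B. Baghdasaryan, F. Steinlechner and S. Fritzsche. High-dimensional maximally entangled OAM states by joint pump and modal-space engineering. arXiv:2611.11395.
\bibitem{karan} S. Karan, R. Prasad and A. K. Jha. Postselection-free controlled generation of a high-dimensional orbital-angular-momentum entangled state. \emph{Phys. Rev. Applied} \textbf{20}, 054027 (2023).
\bibitem{koviri} P. Koviri \emph{et al.} Quantum optical synthesis of high-dimensional ultrafast frequency-bin qudits. arXiv:2605.14314.
\bibitem{monroy} J. Monroy-Ruz, K. Garay-Palmett and A. B. U'Ren. Counter-propagating spontaneous four wave mixing: photon-pair factorability and ultra-narrowband single photons. arXiv:1609.04663.
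\bibitem{fang} B. Fang, O. Cohen, J. B. Moreno and V. O. Lorenz. State engineering of photon pairs produced through dual-pump spontaneous four-wave mixing. \emph{Opt. Express} \textbf{21}, 2707 (2013).
\bibitem{canas} G. Ca\~nas, E. S. G\'omez, E. Baradit, G. Lima and S. P. Walborn. Engineering entangled photons for transmission in ring-core optical fibers. arXiv:2109.03064.
\bibitem{wagner} E. Wagner, M. K. Schmidt, M. J. Steel and P. R. Sharapova. Generation of polarization-entangled counter-propagating photons with high orbital angular momentum. arXiv:2410.12113.
\bibitem{microcombs} Integrated optical vortex microcomb, arXiv:2212.07641; Integrated vortex soliton microcombs, arXiv:2212.07639.
\bibitem{heiblum} M. Heiblum and J. H. Harris. Analysis of curved optical waveguides by conformal transformation. \emph{IEEE J. Quantum Electron.} \textbf{11}, 75 (1975).
\bibitem{davis} C. Davis and W. M. Kahan. The rotation of eigenvectors by a perturbation. III. \emph{SIAM J. Numer. Anal.} \textbf{7}, 1 (1970).
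\bibitem{terhal} B. M. Terhal and P. Horodecki. Schmidt number for density matrices. \emph{Phys. Rev. A} \textbf{61}, 040301(R) (2000).
\bibitem{imany} P. Imany \emph{et al.} High-dimensional optical quantum logic in large operational spaces. \emph{npj Quantum Inf.} \textbf{5}, 59 (2019).
\end{thebibliography}

\end{document}
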